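\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\def\eps{\varepsilon}
\def\oms{\omega_{stat}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inte}{int}

\title{On the asymptotic stability of attractors of step skew products with one-dimensional fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider step skew products over the Bernoulli shift whose fiber is a circle or a segment and whose fiber maps preserve orientation. We find a $C^1$-open set of such maps, dense in the $C^r$-topology for every $1\le r\le\infty$, on which the statistical and the Milnor attractor are equal to the maximal attractor of a trapping domain. In particular, they are asymptotically stable. This answers a question of Okunev and Shilin, who proved Lyapunov stability on a residual set. The main step is a theorem of Denjoy--Ma\~n\'e type for iterated function systems with overlaps.

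\smallskip
\noindent\textbf{Keywords:} skew products, Milnor attractor, asymptotic stability, blenders.
\end{abstract}

\section{Introduction}
\subsection{How stable is a typical attractor?}
The Milnor attractor \cite{Mil} describes the fate of almost all orbits, and nothing in its definition makes it stable. Indeed, it is Lyapunov unstable for locally generic diffeomorphisms in Newhouse domains \cite{Shi}. Step skew products (SSPs) with one-dimensional fiber are a standard model in which to study such questions.

V.~Kleptsyn and D.~Volk \cite{KV} described the physical measures of typical SSPs with the fiber a segment. A.~Okunev and I.~Shilin \cite{OS} proved that for a residual set of SSPs with the fiber a circle or a segment, the statistical attractor is Lyapunov stable and equals the Milnor attractor; see \cite{Oku} for skew products over Anosov maps. They point out two limitations. Their set of SSPs is only residual, and generic asymptotic stability is unknown even for the segment \cite[\S1.2]{OS}.

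The closest later result that we know of is due to V.~Kleptsyn, Yu.~Kudryashov and A.~Okunev \cite{KKO}: on an open and dense set, an iterated function system on the circle is robustly minimal or has a strictly absorbing domain. It leaves open what happens inside that domain. For two generators close to rotations the dynamics is described in \cite{BR}. For partially hyperbolic diffeomorphisms with one-dimensional center, finiteness of quasi-attractors \cite{CPS} and a dichotomy between robust transitivity and trapping regions \cite{CP} are known in the $C^1$-topology.

\subsection{The main results}
The definitions are collected in Section~\ref{s:prelim}. As in \cite{OS}, all fiber maps preserve orientation. Our perturbations rely on this assumption, and we do not treat the orientation reversing case.

\paragraph{Attractors of SSPs.}
\begin{itemize}
\item \emph{For the fiber a circle or a segment there is a $C^1$-open set of SSPs, $C^r$-dense for every $1\le r\le\infty$, on which the statistical and the Milnor attractor coincide and are asymptotically stable. They form a finite disjoint union of maximal attractors, and the $\omega$-limit set of almost every point is one of these maximal attractors (Theorem~\ref{t:main} and Corollary~\ref{c:segment}).}
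\end{itemize}

\paragraph{Invariant sets in the fiber.}
The proof rests on two facts about the semigroup generated by the fiber maps. The first involves no perturbation.
\begin{itemize}
\item \emph{If the fiber maps are $C^3$ and all periodic points are hyperbolic, then periodic points outside a Lyapunov stable invariant set cannot accumulate on it (Theorem~\ref{t:per}).}
\item \emph{For a $C^r$-generic system, $3\le r<\infty$, every minimal set is uniformly contracting outside the part covered by images of blenders. In particular, its boundary is uniformly contracting (Lemma~\ref{l:contr}).}
\end{itemize}

These statements are modelled on Ma\~n\'e's theorem \cite{Man}. The new difficulty is that images of an arc under different branches overlap, so the usual disjointness arguments fail. We borrow the translation family $f_i+c$ from \cite{OS,KKO}, minimal non-contracting sets from \cite{PS}, automorphic measures from \cite{DY}, blenders from \cite{BD}, and Duminy's covering argument (see \cite{BR}). Lemma~\ref{l:rep} is a simple one-dimensional instance of the birth of blenders from a heterodimensional cycle (see \cite{LT}).

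\section{Preliminaries}\label{s:prelim}
\subsection{Step skew products and their attractors}
Fix $s\ge2$. Let $\sigma$ be the shift on $\Sigma=\{1,\dots,s\}^{\mathbb Z}$. The SSP with fiber maps $f_1,\dots,f_s$ is
\[F(\omega,x)=(\sigma\omega,f_{\omega_0}(x)).\]
Except in Corollary~\ref{c:segment}, the fiber is $S^1=\mathbb R/\mathbb Z$, and we identify $F$ with a point of $T^r=(\Diff^r_+(S^1))^s$. We write $F+c$ for $(f_1+c,\dots,f_s+c)$. ``Almost every'' refers to the product of the uniform Bernoulli measure and Lebesgue measure. ``Generic'' means belonging to a residual set.

A point lies in $\oms(z)$ if the forward orbit of $z$ visits each of its neighborhoods with positive upper frequency. The \emph{Milnor attractor} $A_M$ and the \emph{statistical attractor} $A_{stat}$ are the smallest closed sets containing $\omega(z)$, respectively $\oms(z)$, for almost every $z$.

An open subset $U$ of the fiber is \emph{trapping} if $f_i(\overline U)\subset U$ for all $i$. Its \emph{maximal attractor} $A_{max}(U)=\bigcap_{n\ge0}F^n(\Sigma\times U)$ is \emph{asymptotically stable}: it is Lyapunov stable and attracts a neighborhood of itself.

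\subsection{Words and invariant sets}
A word $w_0\dots w_{n-1}$ is identified with the map $f_{w_{n-1}}\circ\dots\circ f_{w_0}$. Once a word is fixed, $\phi_k$ denotes the composition of its first $k$ letters. For a point $y$ and an arc $W$ we put
\[y_k=\phi_k(y),\qquad D_k=\phi_k'(y),\qquad W_k=\phi_k(W).\]
The \emph{total length} of $W$ is $\sum_{k<n}|W_k|$. The arc concentric with $W$ and $\theta$ times as long is $\theta W$.

A \emph{periodic point} is a fixed point of a nonempty word $g$. It is a \emph{sink} or a \emph{repeller} if its multiplier is less or greater than $1$. The \emph{unstable interval} of a repeller $p$ consists of the points $y$ with $g^{-j}(y)\to p$.

The \emph{orbit} of a point is the set of its images under all words. A set $K$ is \emph{invariant} if $f_i(K)\subset K$ for all $i$, and \emph{minimal} if it is minimal among nonempty closed invariant sets. It is \emph{Lyapunov stable} if each of its neighborhoods contains the orbits of all points sufficiently close to $K$. Let $B(y)$ be the closure of the set of preimages of $y$ under all words. If $K$ is closed and Lyapunov stable, then
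\begin{equation}\label{e:B}
y\notin K\quad\Longrightarrow\quad B(y)\cap K=\varnothing.
\end{equation}
In particular, $K$ contains the unstable interval of every repeller in $K$.

\begin{thm}[Okunev, Shilin \cite{OS}]\label{t:OS}\leavevmode
\begin{enumerate}
\item For $1\le r<\infty$, a generic $F\in T^r$ has finitely many minimal sets. Each is Lyapunov stable and contains an attracting periodic point of $f_1$.
\item For every $F\in T^1$ and almost every $z$, the projection $P$ of $\oms(z)$ to the fiber is invariant, and $\oms(z)$ consists of all points whose backward $F$-orbit projects into $P$.
\end{enumerate}
\end{thm}
The first part is Lemma~5.4 together with the proof of Theorem~5.1 in \cite{OS}. The second is Lemma~4.3 and Corollary~4.6 there.

A compact set $Y\subset S^1$ is \emph{contracting} if for some $n$ one has $D_n<1$ whenever $y_0,\dots,y_n\in Y$. By compactness, a neighborhood of $Y$ is then contracting too, also for $C^1$-close systems. Moreover, there are $C,d>0$ and $\lambda<1$ such that
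\begin{equation}\label{e:contr}
|W_k|\le C\lambda^k|W|\quad\text{if $|W|\le d$ and $W_0,\dots,W_{k-1}$ meet $Y$.}
\end{equation}

Put $Nf=f''/f'$. Then $N\phi_n(y)=\sum_{k<n}D_k\,Nf_{w_k}(y_k)$. If $W$ has total length at most $L$, then
\begin{equation}\label{e:crude}
\phi_k'(y)\le e^{CL}\phi_k'(y')\quad\text{for }y,y'\in W,\ k\le n,
\end{equation}
where $C$ bounds all $|Nf_i|$. We also use \emph{Schwartz's lemma} \cite{Sch}: if the derivatives at $y$ of the successive compositions of a sequence of maps $f_i^{-1}$ are summable, then these compositions shrink the length of some neighborhood of $y$ to zero.

Constants in $O(\cdot)$ are absolute. Arcs are ordered from left to right, and inequalities between nearby points refer to this order.

\subsection{Blenders}
\begin{defin}
A closed arc $J$ is a \emph{blender} if there are finitely many words $g_i$ with $J\subset\bigcup g_i(\inte J)$ and $g_i'<1$ on $3J$.
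\end{defin}
This condition is $C^1$-open. A closed invariant set that meets $J$ contains $J$. Indeed, each $y\in J$ has an infinite sequence of successive preimages in $J$ under the maps $g_i$, and applying the corresponding compositions to any point of $J$ gives points converging to $y$.

The next lemma is a version of Duminy's. By a \emph{fundamental domain} of $g$ we mean an arc with endpoints $y$ and $g(y)$.

\begin{lem}\label{l:dum}
There is an absolute constant $\eta\in(0,10^{-3})$ with the following property. Let $g,u$ be words in a $C^2$ system, with $g(a)=a$ and $u(a)=a+t$, $t>0$. Suppose that $g(y)<y$ on $(a,a+2t]$ and that on $I=[a-2t,a+2t]$
\[|g'-1|\le\eta,\qquad \int_I|Ng|\le1,\qquad 1/4\le u'\le4.\]
Then the closure of the orbit of $a$ contains a blender and the arc $[a,a+t]$. The same holds with left and right exchanged.
\end{lem}
\begin{proof}
Let $a=0$, $b=t-g(t)\le\eta t$ and $J=[b,10b]$. The arc $u(3J)$ is within $O(b)$ of $t$, so on it $b/2\le y-g(y)\le2b$. Since $|u(J)|>2b$, the arc $u(\inte J)$ contains a fundamental domain. Hence the arcs $g^mu(\inte J)$, $m\ge0$, cover $(0,t]\supset J$.

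The images of a fundamental domain have disjoint interiors, and $u(3J)$ is covered by $O(1)$ consecutive fundamental domains. So $g^m$ has distortion $O(1)$ on $u(3J)$. Fundamental domains meeting $J$ have length $O(\eta b)$. Therefore, if $g^mu(J)$ meets $J$, then $|g^mu(3J)|=O(\eta b)$ and $(g^mu)'=O(\eta)$ on $3J$. Thus $J$ is a blender for small $\eta$. The sequence $g^mu(0)$ tends to $0$ and cannot jump over $J$. So the orbit closure contains $J$, and with it $(0,t]$.
\end{proof}

\section{Distortion near a tame set}
For a fixed total length, \eqref{e:crude} gives bounded distortion. We show that the distortion is in fact small near sets along which short arcs cannot grow.

\begin{defin}
A compact set $X\subset S^1$ is \emph{tame} if for every open arc $V$ meeting $X$ there is $d>0$ such that no word and no arc $W$ with $|W|\le d$ satisfy the following: $W_0,\dots,W_n$ all meet $X$, and $W_n\supset V$.

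A word is \emph{$\eps$-flat} on $W$ if $|W_k|\le\eps$ and $|W|\sup_W|N\phi_k|\le\eps$ for all $k\le n$.
\end{defin}
A periodic orbit contained in a tame set cannot be repelling. If a word is $\eps$-flat on $W$, then its subword starting at time $k$ is $O(\eps)$-flat on $W_k$, and the derivative of this subword is constant there up to a factor $1+O(\eps)$.

\begin{lem}\label{l:flat}
Let $F\in T^3$ have only hyperbolic periodic points, and let $X$ be tame. For any $L,\eps>0$ there are $d>0$ and $n_0$ with the following property. Take a word of length $n$ in a system $d$-close to $F$ in $C^2$, and an arc $W$ of total length at most $L$ with $\dist(W_k,X)\le d$ for all $k\le n$. Suppose that either
\begin{enumerate}
\item[(a)] $|W|\le d$, or
\item[(b)] $n\ge n_0$ and the word has a fixed point in $W$ with multiplier at least $1/2$.
\end{enumerate}
Then the word is $\eps$-flat on $10W$.
\end{lem}
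\begin{proof}
It suffices to prove flatness on $W$ in case (a), for all $L$ and all small $\eps$. To pass to $10W$, increase $\theta$ from $1$ to $10$. While the total length of $\theta W$ is at most $20L$, the word is flat on $\theta W$, so this total length is in fact at most $11L$. In case (b), some $|W_j|$ is at most $L/n_0$. Then $W_n$ is short by (a), and $|W|\le2e^{CL}|W_n|$ by \eqref{e:crude}, so (a) applies.

Consider a sequence of counterexamples to (a) with $d\to0$.

\emph{The arcs stay short.} Suppose that some $|W_k|$ exceeds a fixed small $\eps'$ along a subsequence. The first such $k$ tends to infinity. In the limit we obtain a nondegenerate closed arc and an infinite sequence of its successive preimages under the maps $f_i$, all meeting $X$, with summable lengths. By \eqref{e:crude} and Schwartz's lemma at the two endpoints, the preimages of a slightly larger open arc also shrink to zero. This contradicts tameness. Hence $\max_k|W_k|\to0$.

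\emph{A limit measure.} After truncating the words, we thus have $|W||N\phi_n(y)|>\eps$ for some $y\in W$. Put $S=\sum_{k<n}D_k$. Then $\eps/C\le|W|S\le e^{CL}L$. So $\max_{k\le n}D_k/S\to0$, while $|N\phi_n(y)|/S$ stays away from zero.

Extend the word to a sequence $\omega\in\Sigma$. Let $m$ be a weak limit of the probability measures $S^{-1}\sum_{k<n}D_k\delta_{(\sigma^k\omega,y_k)}$. Regard $f'$, $Nf$ and $D_k$, $k\in\mathbb Z$, as functions of $z=(\omega,x)$, with $D_k$ the fiber derivative of $F^k$. Then $m$ is concentrated on the orbits that stay in $\Sigma\times X$, and
\begin{equation}\label{e:conf}
\int D_k\cdot\varphi\circ F^k\,dm=\int\varphi\,dm\quad(k\in\mathbb Z),\qquad\int Nf\,dm\ne0,
\end{equation}
for all bounded measurable $\varphi$. In particular, $m(F^kA)=\int_AD_k\,dm$.

There is no wandering set of positive measure. On such a set $\sum_{k<0}D_k$ would be finite almost everywhere, and Schwartz's lemma would contradict tameness. It follows that each set $A=\Sigma\times\{x\}$ has measure zero. Indeed, the first return map is a bijection of $A$ modulo null sets, and its Jacobian is less than $1$, because periodic orbits in $X$ are sinks.

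\emph{The integral of $Nf$ vanishes.} For $0<t<1$ let $r_t(z)$ be the supremum over $k\ge0$ of the length at time $0$ of the image of $[x_{-k},x_{-k}+t]$, where $x_k$ is the fiber coordinate of $F^kz$. If $r_t(z)\not\to0$ as $t\to0$, then by tameness $X$ misses a right neighborhood of $x$. This happens for only countably many $x\in X$. Therefore $\int r_t\,dm\to0$.

Let $t_k$ be the length of the $k$-th image of $[x,x+t]$. Taylor's formula gives
\[\Bigl|\frac{D_{k+1}}{t_{k+1}}-\frac{D_k}{t_k}+\frac12D_k\,Nf(F^kz)\Bigr|\le C'D_kt_k\le C'D_k\,r_t(F^kz),\]
with $C'$ depending only on $F$. Sum over $k<n$, drop the positive term $D_n/t_n$, and integrate using \eqref{e:conf}:
\[\frac n2\int Nf\,dm\le\frac1t+C'n\int r_t\,dm.\]
Letting $n\to\infty$ and then $t\to0$ gives $\int Nf\,dm\le0$. Arcs to the left of $x$ give the opposite inequality. This contradicts \eqref{e:conf}.
\end{proof}

\section{Periodic points near a Lyapunov stable set}
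\subsection{Preliminaries and the statement of the result}
\begin{thm}\label{t:per}
Let $F\in T^3$ have only hyperbolic periodic points, and let $K$ be a Lyapunov stable closed invariant set. Then every periodic point sufficiently close to $K$ belongs to $K$.
\end{thm}

We may assume $K\ne S^1$. The set $\partial K$ is tame: an open arc meeting it contains a point outside $K$, and the orbits of points close to $K$ avoid that point.

The components of $S^1\setminus K$ are called \emph{gaps}. Each preimage of a gap lies in a gap. By \eqref{e:B}, all preimages of a given gap lie in finitely many gaps.

A \emph{closed walk} is a word $g=w_0\dots w_{n-1}$ together with gaps $\Gamma_0,\dots,\Gamma_n=\Gamma_0$ such that $f_{w_k}^{-1}(\Gamma_{k+1})\subset\Gamma_k$. A periodic orbit outside $K$ defines a closed walk. Conversely, every closed walk comes from a repeller. Indeed, for a non-fixed $y\in\Gamma_0$ the monotone sequence $g^{-j}(y)$ converges to a repeller, which lies in $\Gamma_0$ by \eqref{e:B}.

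We now fix constants. Take $\eta$ from Lemma~\ref{l:dum}, then $\eps\ll\eta$ and an integer $m_1\gg1/\eta$, then an integer $m_2$ large in terms of $m_1$ and $\eps$. Put $m_3=2m_2+4$ and $L=3m_3$. Let $d$ and $n_0>2L$ be given by Lemma~\ref{l:flat} for $2L$, $\eps$ and $X=\partial K$.

Choose a finite nonempty family of gaps, closed under passing to the gap that contains a preimage. Let it include all gaps longer than $d$ and all gaps containing a fixed point of a word of length at most $n_0$. The complement $Y$ of their union is invariant. It consists of finitely many closed arcs, which we call \emph{cells}.

\begin{defin}
A \emph{cycle} is a word $g$, of length $n$, together with a repeller $p_0\in Y\setminus K$ of $g$. Its points are $p_k=\phi_k(p_0)$ and its multiplier is $\Lambda=D_n$. A cycle is \emph{mixed} if two of its points lie in the same cell but in different gaps.
\end{defin}
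Time along a cycle may be shifted cyclically. Every cycle has $n>n_0$ and stays within $d$ of $\partial K$. So by Lemma~\ref{l:flat}(b), $g$ is $\eps$-flat on $10W$ for each arc $W\ni p_0$ of total length at most $2L$. Since $n>2L$, such arcs can be chosen with any total length up to $2L$.

\begin{prop}\label{p:mixed}
There are no mixed cycles.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:per}]
A gap in $Y$ that contains a periodic point lies on a closed walk without repeated gaps. By Proposition~\ref{p:mixed}, the length of this walk is at most the number of cells. Each word has finitely many fixed points. Hence only finitely many gaps contain periodic points.

Let $E\subset\partial K$ be the finite set of their endpoints. Periodic orbits in $E$ are sinks, so $E$ is contracting, as one sees by splitting a long orbit segment at repeated points. If a periodic point outside $K$ is very close to $K$, then by Lyapunov stability so are all points of its periodic orbit. They are therefore very close to $E$. The nearby points of $E$ form a periodic orbit of the same word. By \eqref{e:contr} the two orbits coincide, which is absurd.
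\end{proof}

\subsection{Plan of the proof of Proposition~\ref{p:mixed}}
We take a shortest mixed cycle and show that it has subwords close to the identity. If $\Lambda$ is not close to $1$, erasing such a subword gives a shorter mixed cycle. If $\Lambda$ is close to $1$, the subword produces another mixed cycle of the same word further to the right, and this cannot go on forever. The following lemma controls the shorter cycles that appear.

\begin{lem}\label{l:unmixed}
If a cycle has $\Lambda>1+\eta/4$, then every arc $W\ni p_0$ of total length at most $2L$ lies in the cell of $p_0$. A cycle that is not mixed and visits each gap at most $m_3$ times has $\Lambda\le1+\eta/4$.
\end{lem}
\begin{proof}
If $\Lambda>1+\eta/4$, then $g'>1$ on $W$ by flatness. As $g$ maps the cell into itself, $W$ contains no endpoint of the cell. All $W_k$ then lie in cells. Under the assumptions of the second statement each cell is visited at most $m_3$ times. So every such $W$ would have total length at most $m_3<2L$, a contradiction.
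\end{proof}

\subsection{Close returns of a shortest mixed cycle}
Suppose that mixed cycles exist, and consider one of the smallest length $n$. It visits each gap at most twice. Otherwise three visits would cut its closed walk into three parts, and one part could be erased while keeping two different gaps of the same cell.

Let $W^-$ and $W^+$ be the arcs of total length $L$ with $p_0$ as their right and left endpoint respectively. Put $\widehat W=W^-\cup W^+$. The word $g$ is $\eps$-flat on $10\widehat W$.

\begin{lem}\label{l:cluster}
Suppose that $W^+$ or $W^-$ lies in $Y$. Then there are times $0\le k_1<\dots<k_{m_1}<n$ such that the points $p_{k_i}$ form a monotone sequence in one cell and lie in different gaps, and for all $i,j$
\[D_{k_i}/D_{k_j}\le1+\eps,\qquad|p_{k_i}-p_{k_j}|\le\eps|\widehat W_{k_i}|.\]
\end{lem}
\begin{proof}
Say $W=W^+\subset Y$. Then all $W_k$ lie in $Y$. It suffices to find $m_2$ times whose arcs $W_k$ have a common point and lengths within a factor $100$ of each other. Indeed, the corresponding points $p_k$ lie in one cell, at most two in each gap. The pigeonhole principle and the Erd\H{o}s--Szekeres theorem on monotone subsequences then give the required times.

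Some point lies in the middle thirds of at least $L/3\ge m_2$ of the arcs $W_k$, $k<n$. We are done unless two of these satisfy $|W_k|<|W_l|/100$. In that case let $v$ be the part of the cyclic word from time $k$ to time $l$, and let $V$ be the left nine tenths of $W_l$. By flatness, $v^{-1}$ maps $V$ into $W_k\subset V$ with derivative at most $1/50$, and the intermediate preimages lie in the arcs $W_j$. This is also true when $v$ passes through time $0$, because $\Lambda>1$.

Thus $v^{-j}(p_l)$ converges to a repeller of $v$ with multiplier at least $50$. It lies outside $K$ by \eqref{e:B}, and its orbit consists of points $q_j\in W_j$. This is a cycle of length less than $n$, so it is not mixed. By Lemma~\ref{l:unmixed} it visits some gap more than $m_3$ times.

Between times $k$ and $l$, choose a shortest time interval in which some gap $\Gamma$ is visited $m_3$ times. No gap is visited more often in this interval. Let $v_1$ be the subword between two of the visits to $\Gamma$, starting at time $j$. It defines a closed walk whose cycle is not mixed, and so has multiplier in $(1,1+\eta/4]$. The arc $v_1^{-1}(\Gamma)$ contains both $q_j$ and the initial point of that cycle, and it has total length at most $m_3$ for $v_1$. By flatness, $1/2\le v_1'(q_j)\le2$.

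At least $m_3/2$ of the visits occur on the same side of time $0$. For these visits the lengths $|W_j|$ are within a factor $3$ of each other. For all but two of them $p_j\notin\Gamma$, and then $W_j$ contains the left endpoint of $\Gamma$. This gives $m_3/2-2=m_2$ times, as required.
\end{proof}

\begin{lem}\label{l:weak}
Every shortest mixed cycle has $\Lambda\le1+\eta/4$.
\end{lem}
\begin{proof}
Otherwise $\widehat W\subset Y$ by Lemma~\ref{l:unmixed}, and Lemma~\ref{l:cluster} applies. Let $\delta$ be the smallest of the distances $|p_{k_{i+1}}-p_{k_i}|$, and let $k<l$ be the corresponding times. Erasing the subword between them gives the word $g\tau$, where $\tau=\phi_l^{-1}\phi_k$. On $\widehat W$ we have $\tau'=1+O(\eps)$, and
\[|\tau(p_0)-p_0|=O(\delta/D_k)=O(\eps|\widehat W|).\]
So $(g\tau)^{-1}$ has derivative less than $(1+\eta/5)^{-1}$ on $\widehat W$, and it moves $p_0$ by $O(\delta/D_k)$. Its iterates take $p_0$ to a repeller $q$ of $g\tau$ with $|q-p_0|=O(\delta/(\eta D_k))$. By \eqref{e:B}, $q\notin K$.

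We obtain a shorter cycle, with points $\phi_j(q)$ for $j\le k$ and $\phi_j(\tau q)$ for $j\ge l$. At each time $k_i$ its point lies in the cell of $p_{k_i}$, within $O(\delta/\eta)$ of $p_{k_i}$. Between the two middle points of the sequence $p_{k_i}$ there is a point of $K$, at distance at least $(m_1/2-2)\delta$ from $p_{k_1}$ and $p_{k_{m_1}}$. As $m_1\gg1/\eta$, it still separates the new points at times $k_1$ and $k_{m_1}$. So the shorter cycle is mixed, a contradiction.
\end{proof}

\subsection{Moving the cycle to the right}
\begin{proof}[Proof of Proposition~\ref{p:mixed}]
Choose a shortest mixed cycle such that no other mixed cycle of the same word starts in the same cell to the right of $p_0$. This is possible because $g$ has finitely many fixed points. The property is preserved by shifts of time.

We claim that there are points $p_k,p_l$ in the same cell and in different gaps such that the subword $h$ from time $k$ to time $l$ satisfies
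\begin{equation}\label{e:h}
h'=1+O(\eps)\ \text{ on }\widehat W_k,\qquad\delta:=|p_l-p_k|=O(\eps|\widehat W_k|).
\end{equation}
First shift time so that $p_0$ and some $p_l$ lie in different gaps of the same cell $Z$. If $W^+$ or $W^-$ lies in $Z$, the claim follows from Lemma~\ref{l:cluster}. Otherwise $Z\subset\widehat W$, and we take $k=0$. Both $h$ and the rest of the word map $Z$ into itself, so
\[Z\subset h^{-1}(Z)\subset g^{-1}(Z).\]
Since $g'\ge1-O(\eps)$ on $10\widehat W$ and $g$ fixes $p_0\in Z$, the last arc is within $O(\eps|Z|)$ of $Z$. Flatness of $h$ now gives \eqref{e:h}.

Shift time again so that $k=0$, and write $g=h^*h$. Put $I=[p_0-100\delta,p_0+100\delta]$. By \eqref{e:h}, Lemma~\ref{l:weak} and flatness, the derivatives of $g$, $h$, $h^*$ on $2I$ are within $\eta/2$ of $1$, and $\int_{2I}|Ng|=O(\eps)$. Hence $h$ and $h^*$ move the points of $I$ in opposite directions, by amounts between $0.9\delta$ and $1.1\delta$. This has two consequences.
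\begin{itemize}
\item The arc $I$ lies in the cell of $p_0$, since both words map this cell into itself.
\item Every subarc of $I$ of length $2\delta$ meets both $K$ and $B=B(p_0)$. Indeed, $K$ has a point between $p_0$ and $p_l$ and is invariant under $h$ and $h^*$, while $B$ is invariant under their inverses.
\end{itemize}

Let $a\in[p_0,p_0+50\delta]$ be a fixed point of $g$. We show that there is another one in $(a,a+10\delta]$. If $g(y)<y$ on this arc, then $a\in K$. Apply Lemma~\ref{l:dum} to $g$ and the cube of whichever of $h,h^*$ moves to the right. It gives $[a,a+2\delta]\subset K$, although this arc meets $B$. If $g(y)>y$ on $(a,a+10\delta]$, the same argument for the inverse maps gives $[a,a+2\delta]\subset B$, although this arc meets $K$. Both conclusions contradict \eqref{e:B}.

Starting from $a=p_0$, we find fixed points of $g$ in $[p_0+5\delta,p_0+15\delta]$ and in $[p_0+20\delta,p_0+30\delta]$. Take a point of $B$ between them. Its iterates under $g^{-1}$ converge to a fixed point in $B$. The gap $\Gamma$ of this fixed point is no longer than $2\delta$ and satisfies $g^{-1}(\Gamma)\subset\Gamma$. So it contains a repeller $q>p_0$ of $g$.

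The points $q$ and $h(q)$ of the new cycle lie in $I$, hence in one cell. They lie in different gaps, for otherwise $h^{-1}(\Gamma)\subset\Gamma$ and $h$ would have a fixed point in $I$. Thus the new cycle is mixed, contrary to the choice of $p_0$.
\end{proof}

\section{Asymptotic stability of attractors}
\begin{thm}\label{t:main}
There is an open set $\mathcal G\subset T^1$ such that $\mathcal G\cap T^r$ is dense in $T^r$ for every $1\le r\le\infty$, and every $F\in\mathcal G$ has disjoint trapping sets $U_1,\dots,U_l$ with the following properties.
\begin{enumerate}
\item Each $U_j$ contains exactly one minimal set $K_j$, and $A_{max}(U_j)$ consists of the points whose backward orbit projects into $K_j$.
\item Almost every orbit enters one of the sets $\Sigma\times U_j$.
\item For almost every $z\in\Sigma\times U_j$ one has $\oms(z)=\omega(z)=A_{max}(U_j)$.
\end{enumerate}
In particular, $A_{stat}=A_M=A_{max}(U_1\cup\dots\cup U_l)$, and this set is asymptotically stable.
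\end{thm}

Fix $3\le r<\infty$. A \emph{marking} is a pair $(\Delta,q)$, where $\Delta$ is an open arc with rational endpoints and $q\in\mathbb N$. A system $F$ is \emph{marked} by it if $f_1^q(\overline\Delta)\subset\Delta$ and $(f_1^q)'<1$ on $\overline\Delta$. For such $F$ we write
\begin{itemize}
\item $a(F)$ for the fixed point of $f_1^q$ in $\Delta$;
\item $K(F)$ for the closure of the orbit of $a(F)$;
\item $\Omega(F)$ for the union of the images, under all words, of the interiors of blenders contained in $K(F)$.
\end{itemize}
The set $\Omega(F)$ is an open invariant subset of $K(F)$. A blender lies in $K(F)$ exactly when the orbit of $a(F)$ meets its interior. So each compact subset of $\Omega(F)$ stays in $\Omega$ under $C^1$-small perturbations.

For a marking and a finite union $U$ of open arcs with rational endpoints, let $\mathcal C$ be the set of marked systems $F\in T^r$ for which $K(F)$ is minimal, $\Omega(F)=\varnothing$, and all periodic points in $U$ belong to $K(F)$. We impose four genericity conditions on $F\in T^r$.
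\begin{enumerate}
\item[(G1)] All periodic points are hyperbolic.
\item[(G2)] The conclusion of the first part of Theorem~\ref{t:OS} holds.
\item[(G3)] For every marking for which $K(F)$ is minimal, all repellers in $K(F)$ lie in $\Omega(F)$.
\item[(G4)] If $F$ belongs to one of the sets $\mathcal C$, then $\mathcal C$ is residual in a neighborhood of $F$.
\end{enumerate}
Condition (G1) is generic by Sard's theorem applied to $F+c$, since every nonempty word has positive derivative in $c$. Condition (G4) is generic because there are countably many sets $\mathcal C$, and each is Borel, so differs from an open set by a meager set. By (G2), every minimal set is $K(F)$ for some marking. The next two lemmas are proved in Sections~\ref{s:rep}--\ref{s:end}.

\begin{lem}\label{l:rep}
Condition {\rm(G3)} is generic.
\end{lem}
\begin{lem}\label{l:contr}
If $F$ satisfies {\rm(G1)--(G4)} and $K=K(F)$ is minimal, then $K\setminus\Omega(F)$ is contracting.
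\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal G$ be the $C^1$-interior of the set of systems with the stated properties. We show that it contains each $F\in T^r$ satisfying (G1)--(G4). This gives density for $3\le r<\infty$. Density for $r=1,2,\infty$ follows by smooth approximation and $C^1$-openness. Below, $\tilde F$ is any system sufficiently $C^1$-close to $F$.

Let $K=K(F)$ be a minimal set. By Lemma~\ref{l:contr} there are $n$ and $\rho>0$ with the following property. If an orbit segment of $\tilde F$ of length $n$ stays in the $\rho$-neighborhood $V$ of $K\setminus\Omega(F)$, then its word has derivative less than $1/2$ within distance $\rho$ of its initial point. Let $Q\subset\Omega(F)$ be a compact neighborhood of $K\setminus V$. It is covered by finitely many images of interiors of blenders $J_i\subset K$, and this persists for $\tilde F$.

By minimality, compactness and Lyapunov stability, $K$ has a small closed $F$-invariant neighborhood $P\subset V\cup Q$ such that the $\tilde F$-orbit of each point of $P$ meets every $J_i$ and is $\rho$-dense in $P$. We claim:
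\begin{itemize}
\item[$(*)$] If $M\subset P$ is nonempty, closed and $\tilde F$-invariant, then $M$ contains every point $y$ that has an infinite sequence $y_{-1},y_{-2},\dots$ of successive $\tilde F$-preimages in $P$.
\end{itemize}
Indeed, $M\supset Q$, so this is clear if the sequence meets $Q$. Otherwise the sequence stays in $V$. Pushing forward a point of $M$ that is $\rho$-close to $y_{-jn}$ gives $\dist(y,M)\le2^{-j}\rho$ for all $j$.

Apply $(*)$ to $F$ and $K$. It shows that the images of $P$ under long words converge to $K$. So the function
\[\chi(y)=\sup_w\,(2-2^{-|w|})\dist(w(y),K),\]
where $w$ runs over all words, is continuous on $P$. It vanishes exactly on $K$, and off $K$ it strictly decreases under every $f_i$. A small sublevel set $U$ of $\chi$ is therefore trapping for $F$, and hence for $\tilde F$. Applying $(*)$ to a minimal set of $\tilde F$ in $U$ gives property~1.

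Do this for all minimal sets of $F$. The closure of every $F$-orbit contains one of them. By compactness, each point is taken into $\bigcup U_j$ by a word of bounded length, and the same is true for $\tilde F$. This gives property~2.

For $z\in\Sigma\times U_j$ we have $\oms(z)\subset\omega(z)\subset A_{max}(U_j)$. For almost every such $z$, the projection of $\oms(z)$ is a nonempty closed invariant subset of $K_j$, by the second part of Theorem~\ref{t:OS}. So it equals $K_j$, and the same theorem gives $\oms(z)=A_{max}(U_j)$.
\end{proof}

\begin{cor}\label{c:segment}
Theorem~\ref{t:main} also holds for SSPs whose fiber maps are orientation preserving $C^r$-embeddings of a segment $I$ into itself.
\end{cor}
\begin{proof}
The systems with $f_i(I)\subset\inte I$ for all $i$ form an open and dense set. Embed $I$ in $S^1$. Each such system extends to the circle, and its small perturbations extend to small perturbations of the extension. So the restrictions of those systems in $\mathcal G$ that map $I$ into its interior form a $C^1$-open and $C^r$-dense set. Each nonempty set $U_j\cap\inte I$ is trapping. It therefore contains $K_j$ and has the same maximal attractor as $U_j$. These sets have the required properties.
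\end{proof}

\subsection{Repellers are covered by blenders}\label{s:rep}
\begin{proof}[Proof of Lemma~\ref{l:rep}]
Fix a marking, a word $g$ and a closed arc with rational endpoints. The condition that all fixed points of $g$ in this arc lie in $\Omega$ is open. A generic $F$ lies on the boundary of none of these countably many open sets. So let $F$ satisfy (G1) and (G2), let $K=K(F)$ be minimal, and let $p\in K$ be a repeller of $g$. It suffices to find an arbitrarily small perturbation for which the continuation of $p$ lies in $\Omega$.

Put $a=a(F)$ and $h=f_1^q$. The set $K$ contains the unstable interval of $p$, so by minimality $K\cap\Delta\ne\{a\}$. Hence there is a word $v$ with $v(p)\in\Delta\setminus\{a\}$. Choose a nonempty word $u$ with $u(a)$ very close to $p$. As $c$ increases, the continuation of $a$ for $F+c$ moves to the right and that of $p$ moves to the left, while the values of $u$ increase with speed at least $1$. So a small translation gives $u(a)=p$.

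Let $\lambda<1<\Lambda$ be the multipliers of $a$ and $p$. Add to every fiber map a small positive multiple of a function that vanishes, with derivative $1$, on the two periodic orbits and on the orbit segment from $a$ to $p$. This keeps these orbits and strictly increases both $\lambda$ and $\Lambda$. Thus we may assume that $\log\Lambda/\log\lambda$ is irrational.

Use $C^1$ coordinates linearizing $h$ on $\Delta$ and $g$ near $p$, with $a$ and $p$ as origins. In these coordinates $v$ is a map $\varphi$ with $\varphi(0)\ne0$, and
\[g^nuh^mv(\zeta)=\Lambda^nu(\lambda^m\varphi(\zeta)).\]
The numbers $\Lambda^n\lambda^m$ with large $m,n$ are dense in $(0,\infty)$. So for every small $t>0$ the map $t\varphi$ is a $C^1$-limit of words near $0$.

Let $J$ be the arc between $\zeta_0$ and $2\zeta_0$, where $\zeta_0$ is small and has the sign of $\varphi(0)$. Each point of $J$ equals $t\varphi(3\zeta_0/2)$ for some small $t$, and $t\varphi$ is a strong contraction on $3J$. By compactness, $J$ is a blender. The orbit of $a$ contains $p$, so it accumulates on all points $t\varphi(0)$ and meets $\inte J$.

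Finally, for $y\in\inte J$ we have $uh^mv(y)\to p$ as $m\to\infty$. For large $m$, another translation, small enough to keep the blender in $K$, gives $uh^mv(y)=p$. Then $p\in\Omega$.
\end{proof}

\subsection{Words close to the identity}
We begin the proof of Lemma~\ref{l:contr}. Put $\Omega=\Omega(F)$. By Theorem~\ref{t:per}, $K$ has a neighborhood $U$, a finite union of open arcs with rational endpoints, in which all periodic points belong to $K$. By (G3),
\begin{equation}\label{e:unst}
\text{the unstable interval of every repeller in $U$ lies in $\Omega$.}
\end{equation}
Consequently, for a word $g$ and a closed arc $V\subset U$,
\begin{equation}\label{e:self}
\text{if $g^{-1}(V)\subset\inte V$, then every point of $V$ is fixed by $g$ or lies in $\Omega$.}
\end{equation}

Suppose that $K\setminus\Omega$ is not contracting. A contracting set has a contracting neighborhood, so Zorn's lemma gives a minimal non-contracting compact set $X\subset K\setminus\Omega$.

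\begin{lem}\label{l:X}
The set $X$ is perfect and tame. A dense set of its points are starting points of orbits $x_0,x_1,\dots$ in $X$ that consist of non-periodic points and satisfy $\limsup D_t>0$.
\end{lem}
\begin{proof}
There are arbitrarily long orbit segments in $X$ with derivative at least $1$. Averaging along them and passing to an ergodic component gives an $F$-invariant measure $\nu$ on $\Sigma\times X$ with $\int\log f'\,d\nu\ge0$. By minimality of $X$, the projection of $\nu$ has support $X$.

This projection has no atoms. Otherwise, consider the first return to a set $\Sigma\times\{x\}$ of positive measure. The logarithm of its derivative is negative by (G1) and (G3), but its integral is $\int\log f'\,d\nu$ by Kac's formula. Hence $X$ is perfect, and $\nu$-almost every orbit avoids the countable set of periodic points. Also $\limsup D_t\ge1$ almost everywhere. For positive integral this is Birkhoff's theorem. For zero integral it is Atkinson's theorem \cite{Atk}, which says that the ergodic sums of a function of mean zero almost surely have $0$ as a limit point.

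Let $V$ be an open arc meeting $X$. We may assume $\overline V\subset U$. Take an open arc $V'$ meeting $X$ with $\overline{V'}\subset V$. Suppose that a very short closed arc $W$ has all $W_k$ meeting $X$ and $W_n\supset V$. Let $k$ be the first time at which $W_k$ meets $X\cap V'$. The set $X\setminus V'$ is contracting, so by \eqref{e:contr} the arc $W_k$ is still very short and lies in $V$. The subword from time $k$ to time $n$ then satisfies the assumption of \eqref{e:self} for $\overline V$. So $X\cap V$ is finite, a contradiction.
\end{proof}

\begin{lem}\label{l:loop}
For every small $\eps>0$ there is $d>0$ with the following property. Let $H$ be a closed arc with $|H|\le d$ whose interior meets $X$. Then there are words $u,h$ and a non-periodic point $x\in X\cap u(H)$ such that:
\begin{enumerate}
\item $u$ is $\eps$-flat on $10H$, and the images of $H$ under its prefixes meet $X$;
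\item $h$ is nonempty and $O(\eps)$-flat on $H^*=u(3H)$, the images of $H^*$ under its prefixes meet $X$, and on $H^*$
\[h'=1+O(\eps),\qquad|h(y)-y|=O(\eps|H^*|).\]
\end{enumerate}
\end{lem}
\begin{proof}
Call a word \emph{reduced} if all its arcs $H_k$ meet $X$ and the arcs $\frac\eps4H_k$ are pairwise disjoint. The lengths $|H_k|$ then add up to at most $4/\eps$. Choose $d$ by Lemma~\ref{l:flat}(a) so that reduced words, also with one more letter whose arc meets $X$, are $(\eps/10)$-flat on $10H$.

Take an orbit $x_t$ from Lemma~\ref{l:X} with $x_0\in H$. We construct reduced words $u_t$ with $x_t\in u_t(H)$, starting from the empty word. Append to $u_t$ the letter taking $x_t$ to $x_{t+1}$, and call the result $u$, of length $l$. If $u$ is reduced, put $u_{t+1}=u$. Otherwise $\frac\eps4H_l$ meets $\frac\eps4H_k$ for some $k<l$. Let $h$ be the subword from time $k$ to time $l$. There are three cases.
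\begin{itemize}
\item If $|H_k|<(1-\eps)|H_l|$, then $H_k\subset\inte H_l$. By \eqref{e:self} the non-periodic point $x_{t+1}\in H_l$ lies in $\Omega$, which is impossible.
\item If $|H_l|<(1-\eps)|H_k|$, then $H_l\subset H_k$. We erase $h$ and let $u_{t+1}$ be the prefix of length $k$.
\item Otherwise we stop. By flatness, $u$, $h$ and $x=x_{t+1}$ have the required properties.
\end{itemize}
Suppose that we never stop, and consider the ratio $|u_t(H)|/D_t$, with $D_t$ the derivative along the orbit $x_t$. Between two erasures it changes by a factor at most $1+\eps/2$, by flatness. Each erasure multiplies it by at least $1/(1-\eps)$. If there are infinitely many erasures, the ratio tends to infinity. If there are finitely many, it is bounded below and $\sum_t|u_t(H)|<\infty$. In both cases $D_t\to0$, a contradiction.
\end{proof}

\subsection{Existence of a blender}
\begin{prop}\label{p:nonempty}
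Under the assumption that $K\setminus\Omega$ is not contracting, $\Omega\ne\varnothing$.
\end{prop}
\begin{proof}
Otherwise $F\in\mathcal C$ for our marking and our set $U$. By (G4), the systems in $\mathcal C$ satisfying (G1)--(G3) are dense in a neighborhood of $F$. Call them \emph{admissible}. For an admissible system $\tilde F$, all periodic points in $U$ are sinks and belong to $K(\tilde F)$.

\emph{A weak sink.} Take $h$ and $H^*$ from Lemma~\ref{l:loop}, with $\eps$ very small. Let $n$ be the length of $h$, let $\phi_k$ be its prefixes, and let $y$ be the center of $H^*$. For $F+c$ the prefixes become
\[\phi_k\circ\tau_k\circ\dots\circ\tau_1,\qquad\text{where }\tau_k=\phi_k^{-1}\circ(\phi_k+c).\]
All $\tau_k$ move points in the direction of $c$. Choose $c$ so that $\tau_n\circ\dots\circ\tau_1(y)=h^{-1}(y)$. The intermediate points lie between $y$ and $h^{-1}(y)$, so they are in $H^*$, and $c=O(\eps)$. At each such point $y'$, flatness gives
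\[|\log\tau_k'(y')|=|\log\phi_k'(y')-\log\phi_k'(\tau_ky')|=O\bigl(\eps\,|\tau_ky'-y'|/|H^*|\bigr).\]
These quantities add up to $O(\eps)$. So $F+c$ has a periodic orbit within $O(\eps)$ of $X$, with multiplier $1+O(\eps)$.

Make this orbit hyperbolic by a small change of the derivatives, as in Section~\ref{s:rep}, and then pass to a nearby admissible system $\tilde F$. Split the orbit at repeated points into periodic orbits without repetitions. All of them are sinks, so each has multiplier $1-O(\eps)$. Let $y_k$ be one of them, with word $g$. As $\eps\to0$, the length of $g$ tends to infinity, since $F$ satisfies (G1).

\emph{A second word.} Let $W$ be the arc centered at $y_0$ with total length $20$. For small $\eps$, Lemma~\ref{l:flat}(b) makes $g$ as flat on $10W$ as we wish. The arcs $\phi_k(\frac1{10}W)$ have lengths adding up to more than $1$, so two of them intersect. This gives times $k\ne l$ with
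\[|W_l|\le|W_k|,\qquad0<|y_k-y_l|\le|W_k|/8.\]
If $|W_l|<|W_k|/2$, the part of the cyclic word from time $l$ to time $k$ maps $W_l$ over a neighborhood of itself. It then has a repeller in $U$, which is impossible. So the part $u$ from time $k$ to time $l$ has derivative between $1/4$ and $4$ on $W_k$.

The cyclic shift of $g$ starting at time $k$ has derivative within $\eta$ of $1$ on $W_k$. Its only fixed point there is the sink $y_k$, since there are no repellers. Lemma~\ref{l:dum}, applied to this word and $u$, gives a blender in $K(\tilde F)$. This contradicts $\tilde F\in\mathcal C$.
\end{proof}

\subsection{End of the proof of Lemma~\ref{l:contr}}\label{s:end}
By Proposition~\ref{p:nonempty} and minimality, $\Omega$ is dense in $K$. Say that a closed arc $H$ has \emph{quality} $\beta\in(0,1/2]$ if its interior meets $X$ and both closed arcs of length $\beta|H|$ adjacent to it lie in $\Omega$. Since $X$ is perfect, it has a point accumulated by $X$ from both sides. Hence there are arbitrarily short arcs of positive quality.

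Fix a small $\eps$ and the corresponding $d$ from Lemma~\ref{l:loop}. Let $H$ have quality $\beta$ and length at most $d$, and take $u,h,x$ from that lemma. As $x$ is not periodic, $h(x)\ne x$; say $h(x)>x$. The word $h$ has no fixed point in $H^*$ to the left of $x$. Otherwise the nearest one would be a repeller, and \eqref{e:unst} would give $x\in\Omega$.

Let $E\subset\Omega$ be the image under $u$ of the arc of length $\beta|H|$ adjacent to $H$ on the left. Then $|E|\ge\beta|H^*|/4$. The arcs $h^j(E)$ lie in $\Omega$ and move to the right past $x$ without covering it. So $E$ contains no fundamental domain of $h$. It lies in the fundamental domain starting at its left endpoint, which has length $O(\eps|H^*|)$. In particular, $\beta=O(\eps)$.

Let $H'$ be the closed arc between the two consecutive arcs $h^j(E)$ and $h^{j+1}(E)$ that surround $x$. It lies in one fundamental domain. While the images of a fundamental domain stay in $H^*$, the iterates of $h$ have distortion at most $\exp\int_{H^*}|Nh|\le2$ on it. Therefore
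\[\frac{|H'|}{\min(|h^j(E)|,|h^{j+1}(E)|)}=O(\eps/\beta).\]
For small $\eps$, the arc $H'$ thus has quality $2\beta$. Also $3H'\subset u(3H)$.

Repeat this construction as long as the arcs have length at most $d$. The quality doubles at each step and stays $O(\eps)$, so we eventually reach an arc $H''$ longer than $d$. The arc $3H''$ contains the $d$-neighborhood of a point of $X$. It is covered by the image of $3H$ under a word all of whose prefixes take $3H$ to arcs meeting $X$. Cover $X$ by finitely many open arcs of length $d/2$ that meet $X$. One of them lies in $3H''$. If the initial arc $H$ is short enough, this contradicts the tameness of $X$. Lemma~\ref{l:contr} is proved. \qed

\end{document}
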